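\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Inv}{\operatorname{Inv}}

\title{A Lopez-Escobar theorem for the Wadge hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

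\begin{document}

\begin{abstract}
We extend the effective Lopez-Escobar theorem for the Scott topology from the Borel hierarchy to the Borel Wadge hierarchy, and we determine the classes for which it yields a syntax. For every non-self-dual Borel Wadge class $\Gamma$, the invariant sets in $\Gamma$ are those defined by consistent combinations of positive infinitary sentences of a shape prescribed by $\Gamma$. The translation is effective. If the vocabulary has a relation of arity at least two, then the consistency requirement can be removed if and only if $\Gamma$ is given by a nested transfinite decision list. For all other $\Gamma$, no analytic set of sentences defines exactly the invariant sets in $\Gamma$, and invariant separation fails. The first failure occurs immediately above $\bS_2$ and $\bP_2$. The same classification holds for the Polish topology.
\end{abstract}

\maketitle

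\section{Introduction}

The topological complexity of a class of countable structures can often be read off from a sentence defining it. Lopez-Escobar~\cite{LE65} showed that the invariant Borel sets are the sets definable in $L_{\omega_1\omega}$. Vaught~\cite{Vau74} matched Borel rank with quantifier complexity, D.~Miller~\cite{Mil78} treated the difference hierarchies, and Vanden Boom~\cite{VB07} made Vaught's theorem effective.

Bazhenov, Fokina, Rossegger, Soskova and Vatev~\cite{BFRSV} proved the corresponding theorem for structures given by positive information. For the Scott topology on $\Mod(\tau)$, they identified the effectively $\Pi^0_\alpha$ invariant sets with the classes of models of computable $\Pi^p_\alpha$ sentences. Their theorem is uniform and holds within any invariant class. Chen~\cite{Che23} proved a boldface theorem for \'etale structures that covers both topologies. It also concerns the levels of the Borel hierarchy.

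The Wadge hierarchy is much finer than the Borel and difference hierarchies, and in this article we determine how far the theorem extends to it. Following Pequignot~\cite{Peq15}, we measure a set of structures by the Wadge degree of the set of enumerations of their positive diagrams. Each non-self-dual Borel Wadge class is described by a \emph{scheme} $d$, a well-founded system of case distinctions. A \emph{$d$-sentence} is obtained by putting positive sentences of prescribed complexities in place of the tests of $d$. We show, effectively and within any invariant class, that the invariant sets in the class of $d$ are those defined by $d$-sentences whose overlapping cases give the same answer (Theorem~\ref{thm:LE}). The main theorem of~\cite{BFRSV} is the instance in which $d$ has one test.

That overlapping cases agree is a semantic condition. Consider the following rule for unary relations $P,Q,R,S$.
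\begin{quote}
If $P$ is nonempty, answer whether $R$ is finite. If $Q$ is nonempty, answer whether $S$ is infinite. If both are empty, answer no.
\end{quote}
Given an enumeration of a diagram, we can follow whichever clause is first seen to apply. A sentence has no access to the enumeration. It can give the first clause priority over the second, but this raises the Wadge degree. We call a scheme a \emph{decision list} if all its case distinctions come with well-ordered priorities. For decision lists, Theorem~\ref{thm:LE} has no side condition.

Our main result is that these are the only classes with a syntax of any kind (Theorem~\ref{thm:main}). Suppose that $\tau$ has a relation of arity at least two and that the non-self-dual Borel Wadge class $\Gamma$ is not given by a decision list. Then no analytic set of sentences defines exactly the invariant sets in $\Gamma$. Moreover, some two invariant sets are separated, on enumerations, by a set in $\Gamma$ but by no invariant set in $\Gamma$. Theorem~\ref{thm:all} extends the classification to all classes of Borel sets closed under continuous preimages, and Corollary~\ref{cor:criterion} turns it into a recursive criterion. The criterion shows that the only obstruction is a choice between two dual classes made by tests of successor rank, as in the rule above. Tests of limit rank cause no trouble. The negative results concern boldface classes. They rule out effective syntaxes that relativize uniformly, and we claim nothing about other effective syntaxes.

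The proof of Theorem~\ref{thm:LE} combines the forcing of~\cite{VB07,BFRSV} with the idea of taking Vaught transforms of all the sets in a Wadge description. That idea appears in Selivanov's work on quasi-Polish spaces~\cite{Sel19} and in the work of Kihara and Sasaki~\cite{KS21}, and our schemes are a variant of their families and flowcharts. Most of the new work is in the classification, in Section~\ref{sec:class}. Asking whether a class has any syntax is modelled on Gurevich's notion of a logic capturing a complexity class~\cite{Gur88}. As a further application we extend the pullback theorem of~\cite{BFRSV} to the Wadge hierarchy (Corollary~\ref{cor:pullback}).

\section{Preliminaries}

All ordinals are countable, and $1$ counts as a successor. We write $\N=\omega^\omega$ and identify $\N$ with its finite and countable powers.

\subsection{Positive formulas and enumerations}

Let $\tau$ be a countable relational vocabulary, computable in effective statements. Formulas may also use $=$ and $\neq$ as atomic relations. Let $\Mod(\tau)$ be the set of $\tau$-structures with universe $\omega$. A subset is \emph{invariant} if it is closed under isomorphism.

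Up to logical equivalence, the hierarchy of~\cite{BFRSV} is as follows. A $\Sigma^p_1$ formula is a countable disjunction of existentially quantified finite conjunctions of atomic formulas. For $\alpha\geq2$, a $\Sigma^p_\alpha$ formula is a countable disjunction of formulas $\exists\bar y(\varphi\land\neg\psi)$, where $\varphi,\psi\in\Sigma^p_\beta$ for some $\beta<\alpha$. The $\Pi^p_\alpha$ formulas are the negations of these. In a computable formula all disjunctions are c.e.

A \emph{fact} is an expression $R(\bar n)$ with $R\in\tau$ and $\bar n$ a tuple of numbers. Give the facts positive G\"odel numbers. A sequence of numbers \emph{lists} the facts whose numbers occur in it. For $z\in\N$, let $\rho(z)\in\Mod(\tau)$ be the structure in which exactly the facts listed by $z$ hold. A set $B$ is $\bS_\alpha$ in the Scott topology if and only if $\rho^{-1}(B)$ is $\bS_\alpha$~\cite{dB13}. An immediate induction shows that $\rho^{-1}(B)$ is lightface $\Sigma^0_\alpha$, uniformly, if $B$ is effectively $\Sigma^0_\alpha$ in the sense of~\cite{BFRSV} or is defined by a computable $\Sigma^p_\alpha$ sentence.

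\subsection{The Wadge hierarchy}

A \emph{pointclass} is a set $\Gamma$ of Borel subsets of $\N$ closed under continuous preimages. Its \emph{dual} $\neg\Gamma$ consists of the complements of its members. We write $[A]$ for the class of continuous preimages of a Borel set $A$. A \emph{level} is a class $[A]$ that differs from its dual. For Borel $B\subseteq\Mod(\tau)$ put $[B]=[\rho^{-1}(B)]$, and let
\[\Inv(\Gamma)=\{B\subseteq\Mod(\tau): B\text{ is invariant and }\rho^{-1}(B)\in\Gamma\}.\]
We use the following classical results. The first three are due to Wadge, Martin, Monk, Steel and Van Wesep; see \cite[21.E]{Kec95} and \cite{VW78,CMM22}.
\begin{enumerate}[(W1)]
\item For pointclasses $\Gamma,\Lambda$, either $\Gamma\subseteq\Lambda$ or $\neg\Lambda\subseteq\Gamma$. Inclusion of pointclasses is well-founded.
\item If $D$ is Borel and $[D]$ is not a level, then $\N$ has a countable clopen partition such that, on each piece, $D$ agrees with a member of a level properly contained in $[D]$.
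\item For every level $\Gamma$ there is a Borel $W\colon\mathcal P(\omega)\to2$ such that $\Gamma$ consists of the sets $\{z:W(\{n:z\in U_n\})=1\}$ with all $U_n$ open.
\item Let $\Gamma$ be a level and $R\subseteq\N\times\N$ Borel. Then $\{p:R_p\in\Gamma\}$ is coanalytic. If this set is $\N$, then $\{(p,z):z\in R_{g(p)}\}\in\Gamma$ for some continuous surjection $g\colon\N\to\N$.
\end{enumerate}
Statement (W4) is the boldface form of Louveau's theorem~\cite{Lou83} (see also~\cite{KS21}): relative to a description of $\Gamma$, every $\Delta^1_1$ set in $\Gamma$ has a $\Delta^1_1$ code as a member of $\Gamma$. Indeed, being such a code for $R_p$ is $\Pi^1_1$ in the parameters, and $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1$ reals. If all sections are in $\Gamma$, then $\Delta^1_1$ selection gives a Borel choice of codes, and we take $g$ making this choice continuous.

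Two consequences of the definitions and (W1) will be used without comment. A level contained in a union of pointclasses is contained in one of them. If $\Lambda$ is a level and $G\subsetneq\Lambda$ is a pointclass, then also $\neg G\subsetneq\Lambda$.

\begin{definition}
Let $F$ and $H\neq\emptyset$ be pointclasses and $\xi\geq1$. A set $A$ is in $S_\xi(F,H)$ if there are countably many $\bS_\xi$ sets $U_n$, possibly none, such that $A$ agrees on each $U_n$ with a member of $F$, and outside $\bigcup_nU_n$ with a member of $H$.

The families $\WW_\xi$ are the least ones such that $\{\emptyset\},\{\N\}\in\WW_\xi$, $\WW_\zeta\subseteq\WW_\xi$ for $\zeta\geq\xi$, and $S_\xi(F,H)\in\WW_\xi$ whenever $H\in\WW_{\xi+1}$ and $F$ is a countable union of members of $\WW_\xi$.
\end{definition}

By the reduction property of $\bS_\xi$, the \emph{witnesses} $U_n$ may be taken disjoint. The operation $S_\xi$ is monotone and commutes with duals. We have $F\cup H\subseteq S_\xi(F,H)$ and $S_\xi(\emptyset,H)=H$.

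\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item Let $H\in\WW_\xi$. If $A$ agrees with a member of $H$ on each piece of a countable partition of $\N$ into $\bS_\xi$ sets, then $A\in H$.
\item \emph{(Absorption)} Let $H\in\WW_{\xi+1}$ and $\Lambda=S_\xi(G,H')$ with $H'\subseteq H$. Then $S_\xi(F\cup\Lambda,H)=S_\xi(F\cup G,H)$ for every $F$. In particular, $S_\xi(\Lambda,H')=\Lambda$ if $H'\in\WW_{\xi+1}$.
\item $\WW_1$ is the set of all levels.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use induction on $H$, intersecting the witnesses with the pieces of the partition.

(b) One inclusion follows from $G\subseteq\Lambda$. For the other, take disjoint witnesses $U_n$. Whenever the set used on $U_n$ is in $\Lambda$, replace $U_n$ by its intersections with the witnesses for that set. Outside the new witnesses apply (a) to $H$, with the partition formed by the $U_n$ and the complement of their union.

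(c) Louveau and Saint Raymond~\cite{LSR88} proved this for the definition that allows $H\in\WW_\xi$; see \cite[Theorem 5.1.3]{Lec13}. That definition gives the same families, by induction on $H$ and the identity
\[S_\xi\Big(F,S_\xi\big(\textstyle\bigcup_nG_n,H'\big)\Big)=S_\xi\Big(F\cup\textstyle\bigcup_nS_\xi(F,G_n),H'\Big).\]
For $\subseteq$ in this identity, use the outer and the inner witnesses together. For $\supseteq$, take disjoint witnesses. Those on which a set from some $S_\xi(F,G_n)$ is used become the inner witnesses. Their intersections with the witnesses for these sets, and the witnesses on which $F$ is used, become the outer ones.
\end{proof}

\subsection{Operations and parametrized families}

A \emph{ranked set} is a countable set $I$ with an ordinal $r(i)\geq1$ for each $i\in I$. An \emph{input} is a family $X=(X_i)_{i\in I}$ of subsets of $\N$ with $X_i\in\bS_{r(i)}$. We write $X(z)=\{i:z\in X_i\}$. An \emph{operation} on $I$ is a Borel map $V\colon\mathcal P(I)\to2$. Put $V(X)=\{z:V(X(z))=1\}$, and let the \emph{class} $[V]$ consist of all sets $V(X)$. A \emph{slice} of $V$ is an operation obtained by fixing some arguments to be $0$ or $1$.

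Let $Z_i=\{z:(z)_i\in C_i\}$, where $C_i$ is $\bS_{r(i)}$-complete. Every input is a continuous preimage of $Z$, so $[V]=[V(Z)]$ for all $V$. Universal sets for the classes $\bS_{r(i)}$ give a universal set for $[V]$, so $[V]$ is a level.

\begin{definition}
A family of subsets of a standard Borel space $Y$ is \emph{parametrized} if it is empty or is the family of all sections $R_p$ of a Borel set $R\subseteq\N\times Y$. A pointclass $\Gamma$ \emph{has a syntax} if $\Inv(\Gamma)$ is parametrized.
\end{definition}

This requirement is weak. Any analytic set of codes of $L_{\omega_1\omega}$ sentences defines a parametrized family, since a nonempty analytic set is a continuous image of $\N$ and satisfaction is both analytic and coanalytic on codes. This covers every set of sentences that is enumerated uniformly relative to all oracles. We apply the same terminology to operations, viewed as subsets of $\mathcal P(I)$.

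\begin{lemma}\label{lem:slice}
Let $\VV$ be a parametrized family of operations on $I$. Fix countably many ways of taking a slice, and a level $\Lambda_n$ for the $n$th way. The members of $\VV$ whose $n$th slice has class containing $\Lambda_n$, for every $n$, form a parametrized family.
\end{lemma}
\begin{proof}
By (W1), an operation $W$ satisfies $\Lambda_n\subseteq[W]$ if and only if $W(Z)\notin\neg\Lambda_n$. By (W4) the relevant set of parameters is analytic, so it is empty or a continuous image of $\N$.
\end{proof}

\subsection{Schemes and decision lists}

\begin{definition}
We define \emph{schemes} $d$ and their ranked sets $I_d$ of \emph{tests} inductively. The constants $0$ and $1$ are schemes without tests. Let $J$ be a countable set, and let $\prec$ be either a well-order of $J$ or the empty relation. Let $d_*$ and $d_j$ $(j\in J)$ be schemes, and let $\xi_j\geq1$ be ordinals such that all tests of $d_j$ have rank at least $\xi_j$. Then
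\[d=(\prec,(\xi_j,d_j)_{j\in J},d_*)\]
is a scheme. The set $I_d$ is the disjoint union of $J$, the sets $I_{d_j}$ and $I_{d_*}$, where $j\in J$ has rank $\xi_j$. A scheme is a \emph{decision list} if all relations $\prec$ occurring in it are well-orders.

A \emph{run} of $d$ on a set $x\subseteq I_d$ proceeds as follows. If $d$ is a constant, it outputs that constant. If $x\cap J=\emptyset$, it continues in $d_*$. Otherwise it chooses a $\prec$-minimal $j\in x\cap J$ and continues in $d_j$.
\end{definition}

Every run is finite. A decision list has exactly one run on each $x$, so it is an operation on $I_d$. An input $X$ for $I_d$ \emph{defines $A$ on $Y\subseteq\N$} if all runs on $X(z)$ output $1$ for $z\in Y\cap A$, and all output $0$ for $z\in Y\setminus A$. Let $\Gamma_d$ be the class of sets defined on $\N$ by inputs. For a decision list, $\Gamma_d=[d]$.

\begin{proposition}\label{prop:scheme}
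Every level is $\Gamma_d$ for some scheme $d$.
\end{proposition}
\begin{proof}
Follow the generation of $\WW_1$. For $S_\xi(\bigcup_n\Gamma_{e_n},\Gamma_{d_*})$, take $\prec$ empty and all $\xi_j=\xi$, and let each $e_n$ occur infinitely often among the $d_j$. Disjoint witnesses show that $\Gamma_d$ contains this class. Conversely, suppose that $X$ defines $A$. In every subscheme, make the sets $X_j$ $(j\in J)$ disjoint by reduction. Every point now has a unique run in every subscheme, and its run in $d$ is one of its old runs. Thus $A$ is in the given class.
\end{proof}

\begin{definition}
Let $\psi_i$ be a $\Sigma^p_{r(i)}$ sentence for each $i\in I_d$. The \emph{runs at $\A$} are the runs on $\{i:\A\models\psi_i\}$. The countable Boolean combination of the $\psi_i$ which says that some run outputs $1$ is called a \emph{$d$-sentence}. It is \emph{consistent on $\K$} if, for each $\A\in\K$, all runs at $\A$ have the same output.
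\end{definition}

A scheme is \emph{computable} if its tree of subschemes is computable, together with its constants, relations and ranks. Here ranks are given by notations below a fixed notation. An input or a $d$-sentence is computable if its components have uniformly computable indices.

The decision lists with one test give the $\Sigma^p_\alpha$ and $\Pi^p_\alpha$ sentences. A well-ordered sequence of tests of one rank with alternating outputs gives a difference class. A nested example is ``if $\psi$ then $\varphi_0$, else $\varphi_1$'' with $\psi\in\Sigma^p_1$, $\varphi_0\in\Sigma^p_2$ and $\varphi_1\in\Pi^p_2$.

\section{The Lopez-Escobar theorem for Wadge classes}

We force a copy of a structure together with an enumeration of its diagram. For $\A\in\Mod(\tau)$, let $E_\A$ be the set of $(g,z)\in\N\times\N$ such that $g$ is injective and $\A\models R(g(\bar n))$ for every fact $R(\bar n)$ listed by $z$. This is a nonempty closed set. When we speak of the category of $U\subseteq\N$ in $E_\A$, we mean that of $\{(g,z)\in E_\A:z\in U\}$.

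A \emph{shape} is a pair $(n,\sigma)$ where $\sigma\in\omega^{<\omega}$ lists only facts about numbers below $n$. Write $(m,\sigma')\geq(n,\sigma)$ if $m\geq n$ and $\sigma'$ extends $\sigma$. Let $c_{n,\sigma}(x_0,\dots,x_{n-1})$ be the conjunction of atomic formulas saying that the $x_i$ are distinct and satisfy the facts listed by $\sigma$. For an $n$-tuple $\bar a$, the set
\[N(\bar a,\sigma)=\{(g,z)\in E_\A:\bar a\subset g,\ \sigma\subset z\}\]
is nonempty exactly when $\A\models c_{n,\sigma}(\bar a)$. These sets form a basis. We can always extend $\bar a$ to include a given element, and extend $\sigma$ to list a given fact true of $\bar a$. Hence, for comeager many $(g,z)\in E_\A$, the map $g$ is an isomorphism from $\rho(z)$ onto $\A$.

\begin{lemma}[Definability of forcing]\label{lem:force}
For every $\bS_\alpha$ set $U\subseteq\N$ there is a $\Sigma^p_\alpha$ sentence $U^\Delta$ such that $\A\models U^\Delta$ if and only if $U$ is nonmeager in $E_\A$. From a $\Sigma^0_\alpha$ index for $U$ we can compute an index for a computable such sentence.
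\end{lemma}
\begin{proof}
For each shape we define a $\Sigma^p_\alpha$ formula $\theta_{U,n,\sigma}(\bar x)$ that holds of $\bar a$ if and only if $U$ has nonmeager intersection with $N(\bar a,\sigma)$.

If $U$ is the open set generated by a set $T$ of strings, take the disjunction of the formulas $\exists\bar y\,c_{m,\sigma'}(\bar x\bar y)$ over the shapes $(m,\sigma')\geq(n,\sigma)$ such that $\sigma'$ extends a member of $T$. If $\alpha>1$, write $U=\bigcup_k(\N\setminus U_k)$ with $U_k\in\bS_{\beta_k}$ and $\beta_k<\alpha$, and take
\[\bigvee_k\ \bigvee_{(m,\sigma')\geq(n,\sigma)}\exists\bar y\,\big(c_{m,\sigma'}(\bar x\bar y)\land\neg\theta_{U_k,m,\sigma'}(\bar x\bar y)\big).\]
This is correct by the Baire property: $U$ is nonmeager in an open set if and only if some $U_k$ is meager in some nonempty basic open subset of it. Put $U^\Delta=\theta_{U,0,\langle\rangle}$. The construction is an effective transfinite recursion.
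\end{proof}

\begin{theorem}\label{thm:LE}
Let $d$ be a scheme and let $B\subseteq\K\subseteq\Mod(\tau)$ be invariant sets. The following are equivalent.
\begin{enumerate}
\item Some input for $d$ defines $\rho^{-1}(B)$ on $\rho^{-1}(\K)$.
\item $B=\Mod(\varphi)\cap\K$ for a $d$-sentence $\varphi$ that is consistent on $\K$.
\end{enumerate}
If $d$ is computable, then the same holds for computable inputs and sentences, uniformly in their indices and independently of $\K$.
\end{theorem}
\begin{proof}
Given (2), take $X_i=\rho^{-1}(\Mod(\psi_i))$.

Let $X$ be as in (1). For a test $i$, let $Y_i$ be the intersection of $X_i$ with the finitely many $X_j$ such that $i$ is a test of the subscheme $d_j$. These $j$ have rank at most $r(i)$, so $Y_i\in\bS_{r(i)}$, uniformly. Put $\psi_i=Y_i^\Delta$.

Fix $\A\in\K$ and a run at $\A$. Let $P_k$ be the intersection of the sets $X_j$ over the tests $j$ chosen in the first $k$ steps, with $P_0=\N$. We claim that $P_k$ is nonmeager in $E_\A$, and that for all but meager many $(g,z)$ with $z\in P_k$ these $k$ steps begin a run on $X(z)$.

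Suppose this holds for $k$, and let $(J,\prec)$ belong to the subscheme reached after $k$ steps. For $j\in J$ we have $Y_j=P_k\cap X_j$. If the next step chooses $j$, then $P_{k+1}=Y_j$ is nonmeager and $Y_i$ is meager for all $i\prec j$. If it chooses no test, then $P_{k+1}=P_k$ and $Y_j$ is meager for all $j\in J$. In both cases the claim holds for $k+1$.

So the whole run is a run on $X(z)$ for some $z$ with $\rho(z)\cong\A$. As $B$ and $\K$ are invariant, its output is $1$ if and only if $\A\in B$.
\end{proof}

By Proposition~\ref{prop:scheme}, the theorem applies to every level. For decision lists, consistency is automatic.

\begin{corollary}\label{cor:list}
Let $d$ be a decision list. Then $\Inv(\Gamma_d)$ is the family of sets defined by $d$-sentences, and likewise in the computable setting. In particular, $\Gamma_d$ has a syntax.
\end{corollary}
\begin{proof}
Only the last statement needs an argument. Let the $X_i$ in the preceding proof range over the sections of universal $\bS_{r(i)}$ sets. By the induction in Lemma~\ref{lem:force}, $\A\models Y_i^\Delta$ is a Borel condition on $\A$ and the parameters. The resulting $d$-sentences define exactly the members of $\Inv(\Gamma_d)$.
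\end{proof}

\section{The Wadge classes that have a syntax}\label{sec:class}

This section proves the converse of Corollary~\ref{cor:list}. We first work with operations whose arguments have successor ranks. Proposition~\ref{prop:key} says that a parametrized family containing all such operations of class at most $\Gamma$ must reach a decision list class containing $\Gamma$. We then code the arguments into structures.

\subsection*{Classes of decision lists}

\begin{definition}
The families $\LL_\xi$ are the least ones with the following properties.
\begin{enumerate}[(L1)]
\item $\{\emptyset\},\{\N\}\in\LL_\xi$, and $\LL_\zeta\subseteq\LL_\xi$ for $\zeta\geq\xi$.
\item Let $\xi$ be a successor. A \emph{$\xi$-chain} is a sequence $(H_j)_{j<\eta}$ of members of $\LL_{\xi+1}$. Its \emph{classes} $C_j=S_\xi(\bigcup_{i<j}C_i,H_j)$ belong to $\LL_\xi$.
\item Let $\xi$ be a limit. If $H\in\LL_{\xi+1}$ and $F$ is a nonempty countable union of members of $\LL_\xi$, then $S_\xi(F,H)\in\LL_\xi$.
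\end{enumerate}
\end{definition}

The family $\LL_\xi$ is contained in $\WW_\xi$ and is closed under duals. It contains $\bS_\alpha=S_\alpha(\{\N\},\{\emptyset\})$ for all $\alpha\geq\xi$. If $\xi$ is a successor, each of its members is the last class of a $\xi$-chain.

\begin{lemma}\label{lem:chain}\leavevmode
\begin{enumerate}[(a)]
\item Every $\Lambda\in\LL_\xi$ equals $S_\xi(G,H')$, where $H'\in\LL_{\xi+1}$ and $G\subsetneq\Lambda$ is a countable, possibly empty, union of members of $\LL_\xi$.
\item If $\xi$ is a successor, the union of a strictly increasing sequence $(\Lambda_n)_{n<\omega}$ in $\LL_\xi$ is the union of the classes of a $\xi$-chain of limit length.
\item Let $H\in\LL_{\xi+1}$, and let $F$ be a member of $\LL_\xi$ or the union of a strictly increasing $\omega$-sequence of members. Then $S_\xi(F,H)\in\LL_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\Lambda\in\LL_{\xi+1}$, take $G=\emptyset$. In (L2), use the least $j$ with $C_j=\Lambda$. In (L3), either $F\neq\Lambda$, or $\Lambda$ is one of the classes making up $F$ and induction applies.

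(b) We show that a chain with last class $C$, where $C\subsetneq C'\in\LL_\xi$, extends to a chain with last class $C'$ or $\neg C'$. Iterating this along the $\Lambda_n$ proves (b). Let $(H'_k)_{k\leq\eta}$ be a chain with classes $C'_k$ and $C'_\eta=C'$.

If $C=\neg C'_i$ for some $i$, append $(\neg H'_k)_{i<k\leq\eta}$. The new classes are the $\neg C'_k$.

Otherwise let $j$ be least with $C\subseteq C'_j$. For $i<j$, (W1) gives $\neg C'_i\subsetneq C$, so $C'_i\subseteq C$. By absorption,
\[C'_j=S_\xi\big(\textstyle\bigcup_{i<j}C'_i,H'_j\big)\subseteq S_\xi(C,H'_j)\subseteq S_\xi(C'_j,H'_j)=C'_j.\]
Append $(H'_k)_{j\leq k\leq\eta}$. The new classes are the $C'_k$.

(c) For limit $\xi$ this is (L3). For successor $\xi$, append $H$ to a chain whose classes have union $F$.
\end{proof}

\begin{lemma}\label{lem:lists}
Let $\Lambda\in\LL_\xi$ and let $\zeta\leq\xi$ be a successor. Then $\Lambda=[d]$ for a decision list $d$ whose ranks are successors and at least $\zeta$.
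\end{lemma}
\begin{proof}
We use induction on the generation of the families $\LL_\xi$. Clause (L1) is trivial. For the other two, make the following choices.
\begin{itemize}
\item Let $\xi$ be a successor and $F$ the union of the classes $F_j$ of a chain $(H_j)_{j<\eta}$. Put $\xi_j=\xi$, and let $d_j$ be a list for $H_j$ with successor ranks above $\xi$.
\item Let $\xi$ be a limit and $F$ as in (L3). Put $\eta=\omega$ and choose successors $\zeta\leq\xi_0<\xi_1<\cdots$ with limit $\xi$. Let $(F_j)_{j<\omega}$ repeat each class making up $F$ infinitely often, and let $d_j$ be a list for $F_j$ with successor ranks at least $\xi_j$.
\end{itemize}
Let $I_1$ be the disjoint union of $\eta$, with $r(j)=\xi_j$, and the sets $I_{d_j}$. For an operation $W$ on a disjoint set $I_0$, let $\Phi_W$ be the operation on $I_1\cup I_0$ that applies $d_j$ for the least $j\in x\cap\eta$, and applies $W$ if there is no such $j$. If $W$ is a decision list, so is $\Phi_W$. It therefore suffices to show
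\begin{equation}\label{eq:phi}
[\Phi_W]=S_\xi(F,[W]).
\end{equation}

For successor $\xi$ use induction on $\eta$. The operation formed from the first $j$ terms of the chain, with $d_j$ in place of $W$, has class $F_j$. On $X_j$, the set $\Phi_W(X)$ agrees with a value of this operation. This gives $\subseteq$. Conversely, let $A$ have disjoint witnesses $U_n$ and agree on $U_n$ with $A_n\in F_{j_n}$. There is an input $X^n$ for $I_1$ with $X^n_{j_n}=\N$ that yields $A_n$. Use $X_i=\bigcup_n(U_n\cap X^n_i)$ on $I_1$, and on $I_0$ use an input for which $W$ agrees with $A$ outside the witnesses.

For limit $\xi$, the $\bS_\xi$ sets $X_j\setminus\bigcup_{i<j}X_i$ give $\subseteq$. Conversely, split disjoint witnesses for $A$ into countably many disjoint pieces of Borel rank below $\xi$. Assign to the pieces distinct indices $j$ so that the piece with index $j$ is $\bS_{\xi_j}$ and $A$ agrees on it with a member of $F_j$. Take this piece as $X_j$, and put $X_j=\emptyset$ for unused $j$. The inputs for the $d_j$ and for $W$ can be chosen independently.
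\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $V$ be an operation and let $U_j\in\bS_{\xi_j}$ be countably many disjoint sets. Let $X^*$ and $X^j$ be inputs such that $X^*_i\subseteq X^j_i$ for all $i,j$, and $X^j_i=\emptyset$ whenever $r(i)<\xi_j$. Then $[V]$ contains the set that agrees with $V(X^j)$ on $U_j$ and with $V(X^*)$ elsewhere.
\end{lemma}
\begin{proof}
Use the input $X_i=X^*_i\cup\bigcup_j(U_j\cap X^j_i)$.
\end{proof}

\subsection*{Boundedness}

\begin{lemma}\label{lem:bound}
Let $\Lambda$ be a level and $R\subseteq\N\times\N$ a Borel set with all sections in $\Lambda\cap\neg\Lambda$. There are countably many levels $\Theta_n\subsetneq\Lambda$ such that every level contained in some $[R_p]$ is contained in some $\Theta_n$.
\end{lemma}
\begin{proof}
Two applications of (W4) give $D\in\Lambda\cap\neg\Lambda$ with $R_p\in[D]$ for all $p$. If $[D]$ is a level, take $\Theta_0=[D]$. Otherwise take the levels given by (W2). If a level $\Theta$ is contained in none of them, then they are all contained in $\neg\Theta$. So $D\in\neg\Theta$ by Lemma~\ref{lem:basic}(a), and $\Theta\not\subseteq[D]$.
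\end{proof}

\begin{lemma}\label{lem:spill}
Let $\Lambda\in\WW_\xi$ and $\Delta=\Lambda\cap\neg\Lambda$, and suppose $S_\xi(\Delta,\{\emptyset\})\subseteq\Delta$. Give every element of $\omega$ rank $\xi$. Let $\VV$ be a parametrized family of operations on $\omega$ that contains every $W$ with $[W]\subseteq\Delta$. Then the class of some member of $\VV$ contains $\Lambda$ or $\neg\Lambda$.
\end{lemma}
\begin{proof}
We use Wadge's expansions. For a pointclass $F$, let $F^{(\xi)}$ consist of the preimages of members of $F$ under $\bS_\xi$-measurable maps $\N\to\N$. Countably many such maps can be combined into one. Writing a $\bS_\xi$ set as a union of $\bD_\xi$ sets shows that $(\bS_1)^{(\xi)}=\bS_\xi$, and induction gives $(\bS_{1+\eta})^{(\xi)}=\bS_{\xi+\eta}$. Using a single map for all the sets involved, and then reduction, we obtain
\[S_{1+\eta}(F,H)^{(\xi)}=S_{\xi+\eta}(F^{(\xi)},H^{(\xi)}).\]
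By induction on its generation, $\Lambda=\Lambda_0^{(\xi)}$ for a level $\Lambda_0$. Also $[W]=[W]_1^{(\xi)}$, where $[W]_1$ is the class of $W$ when all ranks are changed to $1$.

Suppose the conclusion fails. Then for $W\in\VV$ the class $[W]_1$ contains neither $\Lambda_0$ nor $\neg\Lambda_0$, so it is contained in both. By Lemma~\ref{lem:bound}, there are levels $\Theta_n\subsetneq\Lambda_0$ such that each of these classes lies in some $\Theta_n$. Put $F=\bigcup_n(\Theta_n\cup\neg\Theta_n)\subseteq\Lambda_0\cap\neg\Lambda_0$. By (W3) there is $W$ with $[W]_1=S_1(F,\{\emptyset\})$. Then $[W]\subseteq S_\xi(\Delta,\{\emptyset\})\subseteq\Delta$, so $W\in\VV$. Thus $\neg\Theta_n\subseteq[W]_1\subseteq\Theta_n$ for some $n$, a contradiction.
\end{proof}

\subsection*{The main induction}

Consider a representation $\Gamma=S_\xi(F,H)$ in which $H\in\WW_{\xi+1}$ and $F$ is a countable union of members of $\WW_\xi$. Call it \emph{reduced} if $F\neq\Gamma$, $H\neq\Gamma$, and no such union $G\subsetneq F$ satisfies $S_\xi(G,H)=\Gamma$.

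Every $\Gamma\in\WW_{\xi_0}$ other than $\{\emptyset\}$ and $\{\N\}$ has a reduced representation with $\xi\geq\xi_0$. To find one, go back through the generation of $\Gamma$ for as long as one of the constituents equals $\Gamma$, and then minimize $F$ using (W1).

\begin{proposition}\label{prop:key}
Let $\Gamma\in\WW_\xi$ and let $\zeta\leq\xi$ be a successor. There is a ranked set $I$, whose ranks are successors and at least $\zeta$, with the following property. If a parametrized family $\VV$ of operations on $I$ contains every operation with class contained in $\Gamma$, then there are $V\in\VV$ and $\Lambda^*\in\LL_\xi$ with $\Gamma\subseteq\Lambda^*\subseteq[V]$.
\end{proposition}
\begin{proof}
We use induction on $\Gamma$ under inclusion, for all $\xi$ and $\zeta$ at once. If $\Gamma\in\LL_\xi$, take $I=I_d$ and $V=d$ from Lemma~\ref{lem:lists}. So, increasing $\xi$ if necessary, we may assume that $\Gamma=S_\xi(F,H)$ is reduced. In particular $F\neq\emptyset$.

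In Cases 1--3 we consider a class $\Lambda\in\LL_\xi$, and we write $\Lambda=S_\xi(G,H')$ as in Lemma~\ref{lem:chain}(a).

\smallskip
\emph{Case 1: $F$ is not a countable union of members of $\LL_\xi$.} Then some $\Theta\in\WW_\xi$ with $\Theta\subseteq F$ lies in no member of $\LL_\xi$ contained in $F$. Let $\Lambda$ be a minimal member of $\LL_\xi$ containing $\Theta$. Since $\Lambda\not\subseteq F$, we have $F\subseteq\neg\Lambda$. So $\neg\Lambda$ also contains $\Theta$, and the same argument gives $F\subseteq\Lambda$.

By the minimality of $\Lambda$, neither $G$ nor $\neg G$ contains $\Theta$. Hence both are properly contained in $\Theta$, and so in $F$. If $H'\subseteq H$, absorption would give
\[\Gamma\subseteq S_\xi(\Lambda,H)=S_\xi(G,H)\subseteq\Gamma,\]
although the representation is reduced. Likewise $\neg H'\not\subseteq H$. Therefore $H\subseteq H'\cap\neg H'$, and absorption gives $\Gamma\subseteq\Lambda\cap\neg\Lambda$.

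Take the set $I$ that the induction hypothesis provides for $\Theta$. We obtain $V\in\VV$ and $\Lambda^*\in\LL_\xi$ with $\Theta\subseteq\Lambda^*\subseteq[V]$. By the minimality of $\Lambda$ and (W1), either $\Lambda^*=\Lambda$ or $\neg\Lambda\subseteq\Lambda^*$. In both cases $\Gamma\subseteq\Lambda^*$.

\smallskip
If Case 1 fails, then by (W1) the class $F$ is $\Lambda$ or $\Lambda\cup\neg\Lambda$ for some $\Lambda\in\LL_\xi$, or it is the union of a strictly increasing $\omega$-sequence in $\LL_\xi$.

\smallskip
\emph{Case 2: $F=\Lambda$.} As before, $H'\subseteq H$ would allow us to replace $F$ by $G$. So $H\subseteq\neg H'$. If $H\subseteq H'$, then $\Gamma\subseteq S_\xi(\Lambda,H')=F$, which is false. So $\neg H'\subseteq H$. Thus $H=\neg H'\in\LL_{\xi+1}$, and $\Gamma\in\LL_\xi$ by Lemma~\ref{lem:chain}(c).

\smallskip
\emph{Case 3: $F=\Lambda\cup\neg\Lambda$ and $\xi$ is a successor.} Since $G\subseteq\neg\Lambda$, the inclusion $H'\subseteq H$ would give $\Gamma=S_\xi(\neg\Lambda,H)$ by absorption. This is impossible, and so is $\neg H'\subseteq H$. Hence $H\subseteq H'\cap\neg H'$. Put $\Lambda^+=S_\xi(\Lambda,\neg H')\in\LL_\xi$. By absorption $\Lambda^+=S_\xi(F,\neg H')$, so
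\begin{equation}\label{eq:fork}
\Gamma\subseteq\Lambda^+\cap\neg\Lambda^+.
\end{equation}
Choose $c\in\{0,1\}$ so that the set with constant characteristic function $c$ is in $H$. This set lies in $H'\cap\neg H'$, so $\emptyset$ does too. By absorption, $\Lambda$ satisfies the hypothesis of Lemma~\ref{lem:spill}.

Let $e$ be a decision list for $H'$ with successor ranks above $\xi$. Let $I$ be the disjoint union of $I_e$, $\omega$ and $\{a,b\}$, where the elements outside $I_e$ have rank $\xi$. For an operation $W$ on $\omega$ put
\[\Psi_W(x)=\begin{cases}
W(x\cap\omega)&\text{if }a\in x,\ b\in x,\\
e(x\cap I_e)&\text{if }a\in x,\ b\notin x,\\
1-e(x\cap I_e)&\text{if }a\notin x,\ b\in x,\\
c&\text{if }a\notin x,\ b\notin x.
\end{cases}\]
Suppose $[W]\subseteq\Lambda\cap\neg\Lambda$. On $X_a$, the set $\Psi_W(X)$ agrees with a member of $S_\xi(\Lambda,H')=\Lambda$, for which $X_b$ is the witness. Symmetrically, on $X_b$ it agrees with a member of $\neg\Lambda$. Elsewhere it has the constant value $c$. So $[\Psi_W]\subseteq\Gamma$ and $\Psi_W\in\VV$.

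Consider the following three slices of an operation $V$ on $I$.
\[\begin{array}{c|cccc}
&a&b&I_e&\omega\\\hline
V_a&1&0&\text{free}&0\\
V_b&0&1&\text{free}&0\\
V_{ab}&1&1&1&\text{free}
\end{array}\]
By Lemma~\ref{lem:slice}, the $V\in\VV$ with $H'\subseteq[V_a]$ and $\neg H'\subseteq[V_b]$ form a parametrized family. It contains the operations $\Psi_W$ just considered, and $(\Psi_W)_{ab}=W$. Lemma~\ref{lem:spill}, applied to the slices $V_{ab}$, gives a member $V$ such that $[V_{ab}]$ contains $\Lambda$ or $\neg\Lambda$.

In the first case apply Lemma~\ref{lem:glue}, with the $X^j$ taken from the slice $V_{ab}$ and $X^*$ from the slice $V_b$. This yields $\Lambda^+=S_\xi(\Lambda,\neg H')\subseteq[V]$. In the second case, using $V_a$ in place of $V_b$ yields $\neg\Lambda^+\subseteq[V]$. By \eqref{eq:fork} we are done.

\smallskip
\emph{Case 4: none of the above.} Now $F=\neg F$. Either $\xi$ is a limit, or $F$ is the union of the classes of a $\xi$-chain of limit length, by Lemma~\ref{lem:chain}(b). Take $\eta,\xi_j,F_j,d_j,I_1$ and $\Phi_W$ from the proof of Lemma~\ref{lem:lists}. In both cases $\eta$ is a limit. Let $I_0$, with successor ranks at least $\xi+1$, be given by the induction hypothesis for $H\in\WW_{\xi+1}$. Put $I=I_1\cup I_0$.

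For an operation $V$ on $I$, let $V_*$ be the slice in which all of $I_1$ is set to $0$. For $j<\eta$ define the slice $V_j$ as follows. Set $j$ and all of $I_0$ to $1$. Leave $I_{d_j}$ free. If $\xi$ is a successor, also leave $i$ and $I_{d_i}$ free for all $i<j$. Set the other arguments to $0$. Every argument not set to $0$ has rank at least $\xi_j$. Moreover, $(\Phi_W)_*=W$ and $[(\Phi_W)_j]=F_j$.

The $V\in\VV$ with $F_j\subseteq[V_j]$ for all $j$ form a parametrized family. By \eqref{eq:phi}, it contains $\Phi_W$ whenever $[W]\subseteq H$. The induction hypothesis, applied to the slices $V_*$, gives a member $V$ and $H^*\in\LL_{\xi+1}$ with $H\subseteq H^*\subseteq[V_*]$. Put $\Lambda^*=S_\xi(F,H^*)$. This class contains $\Gamma$, and it belongs to $\LL_\xi$ by (L3) or Lemma~\ref{lem:chain}(c).

Let $A\in\Lambda^*$. Then $A$ has disjoint witnesses $U_j\in\bS_{\xi_j}$ $(j<\eta)$ such that it agrees on $U_j$ with a member of $F_j$. For limit $\xi$ we saw this in the proof of Lemma~\ref{lem:lists}. For successor $\xi$, the $F_j$ increase and $\eta$ is a limit, so we can give the witnesses distinct, sufficiently large indices. Lemma~\ref{lem:glue}, with $X^j$ taken from the slice $V_j$ and $X^*$ from $V_*$, shows that $A\in[V]$.
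\end{proof}

\subsection*{Coding into structures}

For the rest of this section, $\tau$ has a relation symbol of arity at least two other than $=$ and $\neq$. The next lemma is a positive form of the pairs of structures of Ash and Knight~\cite{AK90}. The trees in its proof are a variant of those of Hirschfeldt and White~\cite{HW02}.

\begin{lemma}\label{lem:code}
Let $I$ be a ranked set with successor ranks. There are a Borel map $x\mapsto\A_x$ from $\mathcal P(I)$ to $\Mod(\tau)$ and $\Sigma^p_{r(i)}$ sentences $\chi_i$ such that:
\begin{enumerate}[(a)]
\item $\A_x\models\chi_i$ if and only if $i\in x$;
\item for every input $X$ there is a map $z\mapsto\B_z$, continuous into the Polish topology on $\Mod(\tau)$, with $\B_z\cong\A_{X(z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work with countable rooted trees whose nonroot nodes have labels in $\omega$. Let $E_k(v,w)$ say that $w$ is a child of $v$ with label $k$. Let $\langle T_k\rangle_k$ be the tree whose root has, for each index $k$, the root of $T_k$ as a child with label $k$. Call a family $(T(z))_{z\in\N}$ \emph{open} if its members are subtrees of one tree, all containing the root, and $\{z:v\in T(z)\}$ is open for every node $v$.

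For each successor $\alpha$ we construct trees $T^\alpha_0,T^\alpha_1$ and a $\Sigma^p_\alpha$ formula $\chi^\alpha(v)$ about the subtree at $v$. The formula will be false at the root of $T^\alpha_0$ and true at the root of $T^\alpha_1$. For every $Y\in\bS_\alpha$ there will be an open family with $T(z)\cong T^\alpha_1$ for $z\in Y$ and $T(z)\cong T^\alpha_0$ for $z\notin Y$.

Let $T^1_0$ be a single node, let $T^1_1$ be a root with one child labelled $0$, and let $\chi^1(v)$ be $\exists w\,E_0(v,w)$.

Let $\alpha=\beta+1$ with $\beta\geq1$. Choose successors $\beta_0\leq\beta_1\leq\cdots$ with supremum $\beta$. For $m\leq\omega$ let $L_m=\langle T_k\rangle_k$, where $T_k=T_0^{\beta_k}$ for $k<m$ and $T_k=T_1^{\beta_k}$ for $k\geq m$. The root of $T^\alpha_0$ has infinitely many children with subtree $L_m$ for each $m<\omega$. The root of $T^\alpha_1$ has infinitely many for each $m\leq\omega$. All these children have label $0$. Let $\chi^\alpha(v)$ be
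\[\exists w\Big(E_0(v,w)\land\neg\bigvee_k\exists u\big(E_k(w,u)\land\chi^{\beta_k}(u)\big)\Big).\]
Write $Y\in\bS_\alpha$ as $\bigcup_n(\N\setminus\bigcup_kY_{n,k})$, where $Y_{n,k}\in\bS_{\beta_k}$ increases with $k$. For each $n$, the open families for the sets $Y_{n,k}$ combine to an open family of copies of trees $L_m$, with $m=\omega$ exactly when $z\notin\bigcup_kY_{n,k}$. Attach infinitely many copies of each of these families to the root of $T^\alpha_0$. This gives the required family for $Y$.

We may assume $I\subseteq\omega$. Code $x\subseteq I$ by the tree $\langle T^{r(i)}_{x(i)}\rangle_{i\in I}$, where $x(i)$ is the characteristic function of $x$. Turn a tree into a directed graph as follows. Draw edges from parents to children and put a loop on every node. Using new vertices, add a directed cycle of length $2$ through the root and one of length $k+3$ through each node labelled $k$. Finally add infinitely many isolated vertices. The only simple directed cycles are the loops and the added cycles. So the root and the relations $E_k$ are $\Sigma^p_1$-definable, using $\neq$. Represent edges by $R(u,v,\dots,v)$ for a suitable $R\in\tau$, and let no other facts hold. Let $\chi_i$ say that the root has a child labelled $i$ satisfying $\chi^{r(i)}$.

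An input gives an open family of such trees. Build $\B_z$ by adding nodes, with their cycles, on fresh vertices as they appear, parents first, and by adding an isolated vertex at every stage. No edge is ever added between old vertices, so the full diagram depends continuously on $z$. Define $\A_x$ by applying this to the input $X_i=\{z:z(i)\neq0\}$ at the characteristic function of $x$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Gamma\in\WW_\xi$, and let $\mathcal F$ be a parametrized family of invariant sets with $\Inv(\Gamma)\subseteq\mathcal F$. Then $\Gamma\subseteq\Lambda^*\subseteq[B]$ for some $\Lambda^*\in\LL_\xi$ and $B\in\mathcal F$.
\end{proposition}
\begin{proof}
Take $I$ from Proposition~\ref{prop:key} and apply Lemma~\ref{lem:code}. For an invariant Borel set $B$, let $V_B(x)=1$ if and only if $\A_x\in B$. The facts of $\B_z$ can be listed continuously in $z$, so (b) gives $[V_B]\subseteq[B]$. For an operation $V$ on $I$, let
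\[B_V=\{\A:V(\{i\in I:\A\models\chi_i\})=1\}.\]
Then $B_V\in\Inv([V])$, and $V_{B_V}=V$ by (a). So the parametrized family $\{V_B:B\in\mathcal F\}$ contains every operation with class contained in $\Gamma$, and Proposition~\ref{prop:key} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau$ have a relation symbol of arity at least two. For a non-self-dual Borel Wadge class $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma=\Gamma_d$ for a decision list $d$.
\item $\Gamma$ has a syntax.
\item Whenever $B\subseteq\K$ are invariant and $\rho^{-1}(B)=C\cap\rho^{-1}(\K)$ for some $C\in\Gamma$, there is $B'\in\Inv(\Gamma)$ with $B=B'\cap\K$.
\item $\Gamma\in\LL_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) implies (2) and (3) by Theorem~\ref{thm:LE} and Corollary~\ref{cor:list}. Statement (2) implies (4) by Proposition~\ref{prop:lower} with $\mathcal F=\Inv(\Gamma)$, and (4) implies (1) by Lemma~\ref{lem:lists}. It remains to derive (4) from (3).

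Take $I$ from Proposition~\ref{prop:key}. Apply Lemma~\ref{lem:code} to the disjoint union of $I$ and $\omega\times\omega$, where the new elements have rank $1$. Identify $p\in\N$ with its graph. By (W3), $\Gamma$ has a universal set $U\in\Gamma$. For each operation $V$ on $I$ with $[V]\subseteq\Gamma$, define $B_V$ as above and choose $p_V$ with $U_{p_V}=\rho^{-1}(B_V)$. Distinct operations receive distinct parameters. Let $\K$ consist of the copies of the structures $\A_{x\cup p_V}$ for these $V$ and all $x\subseteq I$. Let $B$ consist of those with $V(x)=1$.

For $z\in\rho^{-1}(\K)$, let $p(z)$ be the parameter coded in $\rho(z)$. It is continuous in $z$, because the sentences $\chi_{(n,m)}$ are $\Sigma^p_1$. We have $\rho(z)\in B$ if and only if $(p(z),z)\in U$. By (W3), and since relatively open sets extend to open sets, $\rho^{-1}(B)$ is the trace of a member of $\Gamma$ on $\rho^{-1}(\K)$.

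Take $B'$ as in (3), and let $V^p(x)=1$ if and only if $\A_{x\cup p}\in B'$. The operations $V^p$ form a parametrized family, and $V^{p_V}=V$. By Lemma~\ref{lem:code}(b), $[V^p]\subseteq[B']\subseteq\Gamma$ for all $p$. Proposition~\ref{prop:key} now gives $\Gamma\in\LL_1$.
\end{proof}

The restriction to levels is not essential.

\begin{theorem}\label{thm:all}
Let $\tau$ be as in Theorem~\ref{thm:main}. A pointclass $\Gamma$ has a syntax if and only if there is a countable set $\mathcal D$ of decision lists such that $\Inv(\Gamma)$ is the family of sets defined by $d$-sentences with $d\in\mathcal D$.
\end{theorem}
\begin{proof}
A countable union of parametrized families is parametrized, which gives one direction.

For the other, first note that $[B]$ is a level for every Borel $B\subseteq\Mod(\tau)$. Otherwise, by (W2), $\rho^{-1}(B)$ would agree on the extensions of some string $0^k$ with a set of strictly smaller Wadge class. This is impossible because $\rho(0^kz)=\rho(z)$. So $\Inv(\Gamma)=\bigcup_{\Theta\in\mathcal S}\Inv(\Theta)$, where $\mathcal S$ is the set of levels contained in $\Gamma$.

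Suppose that $\Gamma$ has a syntax. By Proposition~\ref{prop:lower}, each $\Theta\in\mathcal S$ satisfies $\Theta\subseteq\Gamma_d\subseteq[B]$ for a decision list $d$ and some $B\in\Inv(\Gamma)$. In particular $\Gamma_d\in\mathcal S$. By Corollary~\ref{cor:list}, it suffices to find a countable cofinal subset of $\mathcal S$. We may assume $\mathcal S\neq\emptyset$.

The members of a parametrized family have bounded Borel rank, so there is a minimal level $\Lambda\notin\mathcal S$. Then $\Gamma\subseteq\neg\Lambda$. If $\neg\Lambda\in\mathcal S$, it is the greatest member. Otherwise $\Gamma\subseteq\Lambda\cap\neg\Lambda$, and we apply Lemma~\ref{lem:bound} to the sets $\rho^{-1}(B)$ with $B\in\Inv(\Gamma)$. The resulting levels belong to $\mathcal S$ by the minimality of $\Lambda$, and they are cofinal in it.
\end{proof}

Theorems~\ref{thm:LE} and~\ref{thm:main} also hold for the Polish topology, with the usual $\Sigma_\alpha$ sentences as tests. Here one identifies $\Mod(\tau)$ with a closed subset of $\N$ and takes $\rho$ to be a retraction onto it. In the proof of Theorem~\ref{thm:LE}, the space $E_\A$ is replaced by the permutation group of $\omega$, and Lemma~\ref{lem:force} by the definability of Vaught transforms~\cite{Vau74,VB07}. The proof of Theorem~\ref{thm:main} is unchanged, since the maps in Lemma~\ref{lem:code} are continuous for the Polish topology and each $\chi_i$ is equivalent to a $\Sigma_{r(i)}$ sentence.

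\section{Applications}

We first make Theorem~\ref{thm:main} explicit, keeping its assumption on $\tau$.

\begin{corollary}\label{cor:criterion}
Let $\Gamma=S_\xi(F,H)$ be reduced. Then $\Gamma$ has a syntax if and only if all of the following hold:
\begin{enumerate}[(a)]
\item $H$ has a syntax;
\item $F$ is a union of levels that have a syntax;
\item $\xi$ is a limit, or $F$ is not of the form $\Lambda\cup\neg\Lambda$ for a level $\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}, (a) is equivalent to $H\in\LL_{\xi+1}$, and (b) is equivalent to $F$ being a countable union of members of $\LL_\xi$. So (a)--(c) give $\Gamma\in\LL_\xi$, by (L3) or Lemma~\ref{lem:chain}(c).

Conversely, let $\Gamma$ have a syntax, so that $\Gamma\in\LL_\xi$. Follow the four cases in the proof of Proposition~\ref{prop:key} for the family $\{V_B:B\in\Inv(\Gamma)\}$, all of whose classes lie in $\Gamma$. Case~1 would give $\Theta\subseteq\Gamma\subsetneq\Lambda$, against the minimality of $\Lambda$. Case~3 would give $\Lambda^+\subseteq\Gamma$ or $\neg\Lambda^+\subseteq\Gamma$, against \eqref{eq:fork}. Hence (b) and (c) hold. In Case~2 we showed that $H\in\LL_{\xi+1}$. In Case~4 we obtain $\Gamma=S_\xi(F,H^*)$ with $F=\neg F$ and $H\subseteq H^*\in\LL_{\xi+1}$. If $H\neq H^*$, then $H\subseteq\neg H^*$ and $\Gamma\subseteq\neg\Gamma$, which is false. So (a) holds.
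\end{proof}

\begin{corollary}
Let $\Gamma_\xi$ be the class of sets $(U_0\cap A_0)\cup(U_1\cap A_1)$, where $U_0,U_1\in\bS_\xi$ are disjoint, $A_0\in\bS_{\xi+1}$ and $A_1\in\bP_{\xi+1}$. Then $\Gamma_\xi$ has a syntax if and only if $\xi$ is a limit. The minimal levels without a syntax are $\Gamma_1$ and its dual.
\end{corollary}
\begin{proof}
We have $\Gamma_\xi=S_\xi(F,\{\emptyset\})$ for $F=\bS_{\xi+1}\cup\bP_{\xi+1}$. Since $F$ is self-dual, $F\neq\Gamma_\xi$. A pointclass $G\subsetneq F$ is contained in $\bS_{\xi+1}$ or in $\bP_{\xi+1}$, and then so is $S_\xi(G,\{\emptyset\})$. So the representation is reduced, and Corollary~\ref{cor:criterion} applies.

By Wadge's analysis of the first levels (see~\cite{VW78,Lou83}), $\Gamma_1$ and its dual come directly after $\bS_2$ and $\bP_2$, and the levels below those are the difference classes over the open sets and their duals. All these earlier levels are given by decision lists.
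\end{proof}

Finally, Theorem~\ref{thm:LE} extends the pullback theorem of~\cite{BFRSV} to all computable schemes. Here $\tau$ and $\tau'$ are arbitrary computable relational vocabularies.

\begin{corollary}[Pullback Theorem]\label{cor:pullback}
Let $\K\subseteq\Mod(\tau)$ be invariant. Let $\Phi$ be an enumeration operator that maps $\K$ into $\Mod(\tau')$ and sends isomorphic structures to isomorphic structures. Let $d$ be a computable scheme. From a computable $d$-sentence $\varphi'$ consistent on $\Phi(\K)$, we can effectively find a computable $d$-sentence $\varphi$ consistent on $\K$ such that, for all $\A\in\K$,
\[\A\models\varphi\iff\Phi(\A)\models\varphi'.\]
\end{corollary}
\begin{proof}
There is a computable $f\colon\N\to\N$ with $\rho(f(z))=\Phi(\rho(z))$ whenever $\rho(z)\in\K$. Let $\psi'_i$ be the components of $\varphi'$. The sets $X_i=\{z:\rho(f(z))\models\psi'_i\}$ form a computable input. On $\rho^{-1}(\K)$, it defines the preimage of the invariant set $\{\A\in\K:\Phi(\A)\models\varphi'\}$. Apply Theorem~\ref{thm:LE}.
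\end{proof}

\end{document}
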